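\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\dv}{div}

\title[NLS with spatial white noise in dimension four]
{The nonlinear Schr\"odinger equation with multiplicative spatial white noise in the critical dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

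\begin{document}

\begin{abstract}
In dimension four, a white noise potential is scaling critical for the Schr\"odinger equation, and the cubic nonlinearity is energy critical. We study the defocusing equation on $\T^4$ with a noise mollified at scale $\eps$ and of strength $\beta/\sqrt{|\ln\eps|}$, where $\beta$ is small and fixed. For prepared data, we prove that after a gauge transform the solutions converge to the solution of a deterministic equation with new coefficients. The dispersion is multiplied by $Z=(1-\beta^2/2\pi^2)^{1/4}$ and the nonlinearity $u|u|^p$ by $Z^{-p(p+2)/2}$. We also prove that the fluctuations are Gaussian and solve the linearized equation forced by a white noise. In the cubic case both results hold on every bounded time interval. The proof uses no diagrammatic expansion.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{NLS with space white noise and the role of the dimension}
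This paper concerns the defocusing nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
i\partial_t u=\Delta u+\beta u\xi-u|u|^p ,
\end{equation}
where $\xi$ is a real white noise in space and $\beta>0$.

In dimension two, \eqref{NLS} was first solved by Debussche and Weber \cite{DW}, on the torus and for $p\le2$. They used the gauge transform $v=e^{\beta\Delta^{-1}\xi}u$ of Hairer and Labb\'e \cite{HL} and a Wick renormalization. Tzvetkov and Visciglia \cite{TV1,TV2} reached all powers by means of modified energies and Strichartz estimates. On $\R^2$, small powers were treated by Debussche and Martin \cite{DM}, and all powers by Debussche, Liu, Tzvetkov and Visciglia \cite{DLTV}. The latter paper asks whether an approach by gauge transform can work in higher dimensions, where the noise is rougher and the dispersive smoothing is weaker. For dimension three we refer to Gubinelli, Ugurcan and Zachhuber \cite{GUZ}, and to Mouzard and Zachhuber \cite{MZ}, who construct global energy solutions on $\R^3$.

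All these works rely on subcriticality. For $d\le3$ the noise is a perturbation of the Laplacian at small scales, so that finitely many stochastic objects determine the gauge. This fails for $d=4$, where $\xi$ and $\Delta$ have the same scaling. If $\xi_\eps$ is the noise mollified at scale $\eps$, then $\Delta^{-1}\xi_\eps(x)$ has variance close to $|\ln\eps|/8\pi^2$. As for other critical models \cite{CSZ}, the natural strength of the noise is therefore
\[
\beta_\eps=\frac{\beta}{\sqrt{|\ln\eps|}}.
\]
With this strength every order of perturbation theory contributes to the limit. The linear elliptic problem in this regime has been studied recently. Gabriel and Rosati \cite{GR} found Gaussian fluctuations for the Green function at the level of the perturbation series, and Deng and Shen \cite{DS} established such fluctuations for small $\beta$. We are not aware of an earlier result on \eqref{NLS} in dimension four.

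We identify here the limit of \eqref{NLS} on $\T^4$ and its fluctuations, for large data and any even power. For $p=2$ the result is global in time, although both the noise and the nonlinearity are then critical.

\subsection{Set-up and the main results}
Let $\T^4=(\R/\mathbb Z)^4$ and let $p\ge2$ be an even integer. Fix a real radial Schwartz function $\rho$ on $\R^4$ with integral one and compactly supported Fourier transform. For $\eps\in(0,\frac12)$ set $\rho_\eps=\eps^{-4}\rho(\cdot/\eps)$ and $\xi_\eps=\rho_\eps*\xi$.

Our gauge is the exact ground state. Let $\Lambda_\eps$ be the largest eigenvalue of $\Delta+\beta_\eps\xi_\eps$, and let $\ph_\eps>0$ be the eigenfunction with $\|\ph_\eps\|_{L^2}=1$. With the deterministic constant $c_\eps=\E\Lambda_\eps$, we consider
\begin{equation}\label{NLSe}
i\partial_t u_\eps=\Delta u_\eps+(\beta_\eps\xi_\eps-c_\eps)u_\eps-F(u_\eps),\qquad F(u)=u|u|^p .
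\end{equation}
Its energy is
\[
\mathcal E_\eps(u)=\frac12\int\big(|\nabla u|^2+(\Lambda_\eps-\beta_\eps\xi_\eps)|u|^2\big)+\frac1{p+2}\int|u|^{p+2}.
\]
By a \emph{solution} of \eqref{NLSe} we mean a weakly continuous map $u_\eps:[0,\infty)\to H^1\cap L^{p+2}$ which solves the equation in distributions and satisfies $\mathcal E_\eps(u_\eps(t))\le\mathcal E_\eps(u_\eps(0))$. The Galerkin method gives such a solution for every datum in $H^1\cap L^{p+2}$. Our results hold for any measurable choice of solutions, so uniqueness at fixed $\eps$ plays no role.

The limiting equation is
\begin{equation}\label{eff}
i\partial_t\psi=Z\Delta\psi-gF(\psi),\qquad\psi(0)=v_0\in C^\infty(\T^4),
\end{equation}
where
\begin{equation}\label{Zg}
Z=\Big(1-\frac{\beta^2}{2\pi^2}\Big)^{1/4},\qquad g=Z^{-p(p+2)/2}.
\end{equation}
Its energy is $\mathcal E(\psi)=\frac Z2\int|\nabla\psi|^2+\frac g{p+2}\int|\psi|^{p+2}$. Let $T^*$ be the lifespan of the smooth solution of \eqref{eff}. If $p=2$, then $T^*=\infty$, by Yue's global well-posedness theorem in $H^1(\T^4)$ \cite{Yue} and persistence of regularity.

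\begin{theorem}\label{thm1}
There exists $\beta_0=\beta_0(p,\rho)>0$ such that the following holds for $\beta\in(0,\beta_0)$, $v_0\in C^\infty(\T^4)$ and $T<T^*$. Let $u_\eps$ be solutions of \eqref{NLSe} with $\|u_\eps(0)-\ph_\eps v_0\|_{L^2}\to0$ in probability. Assume one of the following:
\begin{itemize}
\item[(a)] $\mathcal E_\eps(u_\eps(0))\to\mathcal E(v_0)$ in probability;
\item[(b)] $\|(\Delta+\beta_\eps\xi_\eps-c_\eps)u_\eps(0)\|_{L^2}$ is bounded in probability.
\end{itemize}
Then, in probability,
\begin{equation}\label{conv}
\sup_{t\in[0,T]}\|u_\eps(t)-\ph_\eps\psi(t)\|_{L^{p+2}}\overset{\eps\to0}\longrightarrow0 .
\end{equation}
Moreover, $u_\eps\to Z^{1/2}\psi$ and $|u_\eps|^2\to|\psi|^2$ in probability in $C([0,T];H^{-1})$. For every $x$, the variable $\ln\ph_\eps(x)$ converges in law to a Gaussian with mean $\ln Z$ and variance $-\ln Z$.
\end{theorem}

To describe the fluctuations we specify the data. Let $\chi_\eps=(\chi_{\eps,1},\dots,\chi_{\eps,4})$ be the periodic functions with mean zero that solve
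\begin{equation}\label{corr}
\dv\big(\ph_\eps^2(e_j+\nabla\chi_{\eps,j})\big)=0,\qquad j=1,\dots,4 .
\end{equation}
We write $F'(\psi)$ for the real differential of $F$ at $\psi$.

\begin{theorem}\label{thm2}
Let $\beta$, $v_0$ and $T$ be as above, and let $u_\eps(0)=\ph_\eps(v_0+\chi_\eps\cdot\nabla v_0)$. These data satisfy the assumptions of Theorem \ref{thm1}. There are deterministic constants $Z_\eps\to Z$, $g_\eps\to g$ and $m_\eps\to Z^{1/2}$, independent of $v_0$, with the following property. If $\psi_\eps$ solves \eqref{eff} with $(Z_\eps,g_\eps)$ in place of $(Z,g)$, then
\[
\beta_\eps^{-1}(u_\eps-m_\eps\psi_\eps)\overset{\eps\to0}\longrightarrow Z^{1/2}\zeta\qquad\text{in law in }C([0,T];H^{-1}).
\]
Here $\zeta$ is the solution of
\begin{equation}\label{lin}
\begin{split}
i\partial_t\zeta&=Z\Delta\zeta-gF'(\psi)\zeta+Z^{-1}\eta\,\psi,\\
\zeta(0)&=Yv_0+2\nabla(-\Delta)^{-1}Y\cdot\nabla v_0 ,
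\end{split}
\end{equation}
where $\eta$ is a real white noise on $\T^4$ and $Y=Z^{-2}(-\Delta)^{-1}\eta$.
\end{theorem}

The proof has three steps. We first show, by Gaussian concentration and a continuity argument in the coupling, that $\ln\ph_\eps$ is small in BMO. Next we follow two quantities through the scales between $\eps$ and $1$: the conductivity of the weight $\ph_\eps^2$, and the covariance of $\ln\ph_\eps$ for two correlated copies of the noise. They satisfy a closed equation, \eqref{flow} below, whose explicit solution gives \eqref{Zg}. Finally, a modified energy compares $u_\eps$ with an approximate solution. This step requires no Strichartz estimate for the random operator.

Several of the tools are borrowed. Factorization by the ground state is used for periodic potentials in \cite{AP,Spa}. Differentiation with respect to the noise is a basic method of stochastic homogenization \cite{GO}, and so are the variational quantities of Section \ref{sec:weights}, see \cite{AKM}. Homogenization scale by scale was developed for critical drifts in \cite{CMOW,ABK}. Lemma \ref{lem:cond} is a version of the Landau--Lifshitz--Matheron formula \cite{Mat}, and our treatment of the flux in Section \ref{sec:fluct} is inspired by the homogenization commutator of \cite{DGO}. The modified energy is a relative energy, as in Struwe's weak-strong uniqueness theorem \cite{Str}. For homogenization of Schr\"odinger equations in other random regimes, see \cite{ZB,HN}.

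We add three remarks on the statements.

\begin{remark}
Since $Z<1$, the weak limit $Z^{1/2}\psi$ carries only the fraction $Z$ of the mass. The rest lies in the oscillations of $\ph_\eps$, so $u_\eps$ has no strong limit in $L^2$. These oscillations slow down the dispersion and strengthen the nonlinearity. For the cubic equation, $g=(1-\beta^2/2\pi^2)^{-1}$.
\end{remark}

\begin{remark}
The value $\beta=\sqrt2\pi$ at which $Z$ vanishes agrees with the critical coupling of the perturbation series in \cite{GR}. The factor $Z$ is not visible in front of the Laplacian in the elliptic problem. Indeed, the formal weak limit of the resolvent is $Z(\mu-Z\Delta)^{-1}=(\mu/Z-\Delta)^{-1}$, where $Z$ is absorbed in the mass.
\end{remark}

\begin{remark}
The theorems require a small $\beta$, a periodic domain and prepared data. Data adapted to the noise are also used in \cite{DW,DLTV}, and condition (b) is the analogue of the condition in \cite{GUZ}. We do not treat deterministic data $u_\eps(0)$, the full space $\R^4$, or the optimal range of $\beta$.
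\end{remark}

\subsection{Notations}
Functions on $\T^4$ are identified with periodic functions on $\R^4$, and $|x-y|$ is the distance on the torus when $x,y\in\T^4$. Cubes have sides parallel to the axes, and $Q(x,r)$ has center $x$ and side $r$. We write $f_Q$ or $(f)_Q$ for the mean of $f$ on $Q$, $\bar h$ for the mean of a real function $h$ on $\T^4$, and $\|f\|_{\ell,Q}=(|f|^\ell)_Q^{1/\ell}$. The operator $(-\Delta)^{-1}$ vanishes on constants, and $\Pi=\nabla\Delta^{-1}\dv$ is the projection on periodic gradients. The spaces $W^{s,\ell}$ are Bessel potential spaces. We set $(f,f')=\operatorname{Re}\int f\overline{f'}$ and sum over repeated indices. The constants $C,c>0$ do not depend on $\eps$ or on the realization of the noise. We usually omit the index $\eps$ from $\ph_\eps$, $\Lambda_\eps$ and $\chi_\eps$.

\subsection{Organization of the paper}
Section \ref{sec:weights} collects deterministic facts on weights with a small logarithmic oscillation. Section \ref{sec:stoch} shows that $\ph_\eps^2$ is such a weight. The effective coefficients are computed in Section \ref{sec:eff} and their fluctuations in Section \ref{sec:fluct}. Section \ref{sec:energy} contains the modified energy estimate, and the two theorems are proved in Section \ref{sec:proof}.

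\section{Weights and preliminary facts}\label{sec:weights}

\subsection{Admissible weights}
Fix $N=100(p+2)$ and $\kappa=1/N$. For a real function $h$ on $\T^4$, let $\|h\|_*$ be the supremum of $(|h-h_Q|)_Q$ over the cubes of side at most one. By periodicity it controls the BMO norm on $\R^4$. We call a smooth $h$ \emph{admissible} if
\[
\int e^{2h}=1\qquad\text{and}\qquad\|h\|_*<\delta,
\]
and we write $\ph=e^h$ and $a=\ph^2$. The number $\delta=\delta(p)>0$ is fixed small enough for the statements of this section, in which all constants are uniform over admissible $h$.

By the John--Nirenberg inequality, for cubes $Q'\subset Q$ of sides $r'\le r$,
\begin{equation}\label{JN}
\big(e^{N|h-h_Q|}\big)_Q\le C,\qquad e^{2|h_Q-h_{Q'}|}\le C(r/r')^\kappa .
\end{equation}
In particular $a_Q$ is comparable to $e^{2h_Q}$, $|\bar h|\le C$, and $a$ is an $A_2$ weight. It also follows that
\begin{equation}\label{JN2}
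\|\ph\|_{L^N}+\|\ph^{-1}\|_{L^N}\le C,\qquad\int_{\T^4}e^{N|h(y+x)-h_{y+Q}|}dy\le C\quad\text{for }x\in Q .
\end{equation}

\subsection{The Green function}
We denote by $GJ$ the solution of
\[
-\dv(a\nabla GJ)=J-a\int J,\qquad\int a\,GJ=0 .
\]
The operator $G$ has a symmetric kernel $G(x,y)$. We set $K_x=a\,G(x,\cdot)$.

\begin{lemma}\label{lem:green}
There is $\alpha\in(0,\frac12)$ such that, for $R=|x-y|$ and $|x-x'|\le R/2$,
\[
|G(x,y)|+\Big(\frac R{|x-x'|}\Big)^\alpha|G(x,y)-G(x',y)|\le CR^{-2}e^{-2h_{Q(x,R)}} .
\]
\end{lemma}

\begin{proof}
An $A_2$ weight is doubling and satisfies the Poincar\'e inequality on balls \cite{FKS}. By the theorem of Grigor'yan and Saloff-Coste \cite[Chapter 5]{SC}, the operator $L=a^{-1}\dv a\nabla$ on $\R^4$ then satisfies the parabolic Harnack inequality and the resulting H\"older estimate. Its heat kernel with respect to $a\,dx$ is at most $Ce^{-c|x-y|^2/t}/\int_{B(x,\sqrt t)}a$.

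Let $P_t(x,y)$ be the periodized kernel. For $t\le1$ it is at most
\[
Ct^{-2}e^{-cR^2/t}e^{-2h_{Q(x,\sqrt t)}}.
\]
The Harnack inequality gives $c\le P_1\le C$, so $|P_t-1|\le Ce^{-ct}$ for $t\ge1$ by Doeblin's argument. Since $G=\int_0^\infty(P_t-1)dt$, the bound on $|G|$ follows from \eqref{JN}. Away from $y$, the function $G(\cdot,y)+t$ solves $\partial_tw=Lw$. The parabolic H\"older estimate at scale $R$ gives the remaining bound.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $Q$ be a cube of side $r\le1$, and let $x\in Q$.
\begin{itemize}
\item[(i)] We have $\|aGJ\|_{L^2}\le C\|J\|_{L^{10/9}}$ and $\|GJ\|_{C^\alpha}\le C\|J\|_{L^4}$.
\item[(ii)] If $J$ is supported in $Q$ and $\int J=0$, then $\|aGJ\|_{L^2}\le C|Q|\,\|J\|_{2,Q}$.
\item[(iii)] For all $R>0$, $\|K_x\|_{L^2(R<|y-x|\le2R)}\le C$ and $\|K_x\|_{L^1(|y-x|\le R)}\le CR^2$.
\item[(iv)] We have $\big\|K_x\mathbf 1_{|y-x|>r/4}-|Q|^{-1}aG\mathbf 1_Q\big\|_{L^2}\le C$.
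\end{itemize}
\end{lemma}

\begin{proof}
Lemma \ref{lem:green} and \eqref{JN} give $|G(x,y)|\le C|x-y|^{-2-\kappa}$. By Young's inequality $G$ maps $L^{10/9}$ to $L^{12/5}$, which gives the first bound in (i). They also give $\|G(x,\cdot)-G(x',\cdot)\|_{L^{4/3}}\le C|x-x'|^\alpha$, which is the second one. On the annulus in (iii) we have $|K_x|\le CR^{-2}e^{2(h-h_{Q(x,R)})}$, so (iii) follows from \eqref{JN}.

Let $B=\{|y-x|\le4r\}$. For $x'\in Q$ and $y\in B$,
\[
|K_{x'}(y)|\le Ce^{2(h(y)-h_Q)}r^\kappa|x'-y|^{-2-\kappa}.
\]
By the inequalities of H\"older and Young, $\|aGJ\|_{L^2(B)}\le C|Q|\,\|J\|_{2,Q}$ for every $J$ supported in $Q$. For $R\ge4r$, the $L^2$ norm of $K_{x'}-K_x$ on $\{R<|y-x|\le2R\}$ is at most $C(r/R)^\alpha$. Hence $\|K_{x'}-K_x\|_{L^2(B^c)}\le C$. These two bounds and (iii) imply (ii) and (iv).
\end{proof}

\subsection{Correctors and a compactness lemma}
Estimates such as the next one are known, see \cite{BDGP}. We give a short proof by the conjugation argument of \cite{CRW}.

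\begin{lemma}\label{lem:CZ}
If $\dv(a\nabla z)=\dv f$ on $\T^4$ and $\frac N{N-1}\le\ell\le N$, then $\|\ph\nabla z\|_{L^\ell}\le C\|\ph^{-1}f\|_{L^\ell}$.
\end{lemma}

\begin{proof}
For complex $|\lambda|\le c/\delta$, the weight $|e^{\lambda h}|^\ell$ is in $A_\ell$ with a uniform constant. So the holomorphic family $e^{\lambda h}\Pi e^{-\lambda h}$ is uniformly bounded on $L^\ell$. By the Schwarz lemma, $\ph^{\pm1}\Pi\ph^{\mp1}-\Pi$ has norm at most $C\delta$. From $\Pi\nabla z=\nabla z$ and $\Pi(a\nabla z)=\Pi f$ we get
\[
\ph\nabla z=(\ph\Pi\ph^{-1}-\ph^{-1}\Pi\ph)(\ph\nabla z)+(\ph^{-1}\Pi\ph)(\ph^{-1}f).
\]
For small $\delta$ the first term on the right is absorbed.
\end{proof}

Let $\chi_j$ be defined by \eqref{corr}, and let $q_j=a(e_j+\nabla\chi_j)$, so that $\dv q_j=0$. Lemma \ref{lem:CZ} and \eqref{JN2} give
\begin{equation}\label{corrbd}
\|\ph\nabla\chi_j\|_{L^N}+\|\chi_j\|_{W^{1,N/2}}+\|q_j\|_{L^{N/2}}+\|\ph^{p+2}\|_{L^{100}}\le C .
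\end{equation}

For a smooth positive weight $\mathsf a$, a cube $Q$ and $e\in\R^4$, we define
\begin{align*}
\nu(\mathsf a,Q,e)&=\inf\big\{(\mathsf a|e+\nabla z|^2)_Q:\ z\in C_c^\infty(Q)\big\},\\
\nu^*(\mathsf a,Q,e)&=\inf\big\{(\mathsf a^{-1}|e+f|^2)_Q:\ f\in C_c^\infty(Q;\R^4),\ \dv f=0\big\}.
\end{align*}
Matching upper bounds on these two quantities imply homogenization. The proof is the div-curl argument of Murat and Tartar.

\begin{lemma}\label{lem:divcurl}
Let $\mathsf a_n^{\pm1}$ be bounded in $L^{100}_{\rm loc}(\R^4)$ and let $A>0$. Assume that for all rational cubes $Q$ of side at most one and all unit vectors $e$,
\begin{equation}\label{match}
\limsup_n\nu(\mathsf a_n,Q,e)\le A,\qquad\limsup_n\nu^*(\mathsf a_n,Q,e)\le A^{-1}.
\end{equation}
On an open set, let $w_n$ be smooth, with $w_n\to w$ in $L^1_{\rm loc}$, $\mathsf a_n|\nabla w_n|^2$ bounded in $L^1_{\rm loc}$, and $\dv(\mathsf a_n\nabla w_n)$ bounded in $L^2_{\rm loc}$. Then $\mathsf a_n\nabla w_n\wto A\nabla w$ on this set.
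\end{lemma}

\begin{proof}
Fix a small rational cube $Q$ with closure in the open set. Both $\nabla w_n$ and $\mathsf a_n\nabla w_n$ are bounded in $L^{7/4}(Q)$. We shall use that $W^{1,7/4}(Q)$ embeds compactly in $L^3(Q)$.

Split $Q$ into equal subcubes whose side tends to zero slowly with $n$, and glue almost minimizers for $\nu$ and $\nu^*$. We obtain $z_n$ and $f_n$, with $\nabla z_n$ and $f_n$ bounded in $L^{7/4}(Q)$. The Poincar\'e inequality on the subcubes gives $z_n\to0$ in $L^{7/4}$, hence in $L^3$. The field $f_n$ has mean zero on each subcube, hence $f_n\wto0$. Since $((e+\nabla z_n)\cdot(e+f_n))_Q=1$, expanding the square and using \eqref{match} gives
\[
\big(\mathsf a_n^{-1}|\mathsf a_n(e+\nabla z_n)-A(e+f_n)|^2\big)_Q\to0 .
\]
Let $\theta\in C_c^\infty(Q)$. An integration by parts shows that $\int\theta\mathsf a_n\nabla w_n\cdot\nabla z_n\to0$. Therefore
\begin{align*}
\int\theta\mathsf a_n\nabla w_n\cdot e&=A\int\theta\nabla w_n\cdot(e+f_n)+o(1)\\
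&=-A\int w_n\nabla\theta\cdot(e+f_n)+o(1)\longrightarrow A\int\theta\nabla w\cdot e .\qedhere
\end{align*}
\end{proof}

\section{Stochastic bounds}\label{sec:stoch}

From now on $h=\ln\ph_\eps$. The law of $h$ is invariant under translations and under signed permutations of the coordinates. The goal of this section is the following bound.

\begin{prop}\label{prop:bmo}
There is $\beta_0>0$ such that $\PP(\|h\|_*\ge\delta/2)\le C\eps^{10}$ for all $\beta<\beta_0$.
\end{prop}

\subsection{Gaussian calculus}
The function $\xi_\eps$ depends on at most $C\eps^{-4}$ Fourier modes. We may thus regard $\xi$ as a standard Gaussian vector in a finite-dimensional subspace of $L^2(\T^4)$. We write $D$ for the gradient on this subspace and $|\cdot|$ for its norm. For $\tau\in[0,1]$ let $\xi^\tau=\tau\xi+\sqrt{1-\tau^2}\,\xi'$, where $\xi'$ is an independent copy. A superscript $\tau$ means that a quantity is evaluated at $\xi^\tau$.

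We use three classical facts, see \cite{Pis,NP}. If $f$ is $L$-Lipschitz, then $\PP(f>\E f+t)\le e^{-t^2/2L^2}$. For $2\le\ell<\infty$,
\begin{equation}\label{poinc}
\|f-\E f\|_{L^\ell(\Omega)}\le C_\ell\|Df\|_{L^\ell(\Omega)} .
\end{equation}
Finally,
\begin{equation}\label{cov}
\operatorname{Cov}(f_1,f_2^\tau)=\int_0^\tau\E\big(Df_1(\xi),Df_2(\xi^u)\big)du .
\end{equation}
The last identity gives a central limit theorem, as in \cite{Cha,NP}.

\begin{lemma}\label{lem:stein}
Let $S_\eps$ be centered functions of standard Gaussian vectors, with $\E|DS_\eps|^2\le C$. Assume that for each $u\in[0,1]$ the product $(DS_\eps(\xi),DS_\eps(\xi^u))$ converges in $L^1(\Omega)$ to a constant $\gamma(u)$. Then $S_\eps$ converges in law to a centered Gaussian of variance $\int_0^1\gamma$.
\end{lemma}

\begin{proof}
By \eqref{cov}, $\frac d{dt}\E e^{itS_\eps}=-t(\int_0^1\gamma)\,\E e^{itS_\eps}+o(1)$, locally uniformly in $t$.
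\end{proof}

The top eigenvalue is simple, so $\Lambda$ and $h$ depend smoothly on $V=\beta_\eps\xi_\eps$. They satisfy $\Delta h+|\nabla h|^2+V=\Lambda$ and $\int e^{2h}=1$. Denoting variations by a dot, we obtain
\[
\dot\Lambda=\int a\dot V,\qquad\dot h=G(a\dot V).
\]
We say that a functional $f$ of $h$ has \emph{derivative} $J$ if $\dot f=\int J\dot h$. In that case
\begin{equation}\label{Df}
Df=\beta_\eps\,\rho_\eps*(aGJ),\qquad\text{while}\qquad D\Lambda=\beta_\eps\,\rho_\eps*a .
\end{equation}

The norm $\|h\|_*$ is a supremum of linear functionals with derivatives of the form $(s-s_Q)\mathbf 1_Q/|Q|$, where $|s|\le1$. By Lemma \ref{lem:kernel} (ii), their gradients are at most $C\beta_\eps$ on the open set where $h$ is admissible. Hence $\min(\|h\|_*,\delta)$ is a $C\beta_\eps$-Lipschitz function of $\xi$.

Let $\vt\in[0,1]$ be a fixed Lipschitz function of $\|h\|_*$, equal to $1$ for $\|h\|_*\le\delta/2$ and to $0$ for $\|h\|_*\ge3\delta/4$. It is invariant under translations of the noise, and
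\begin{equation}\label{Dtheta}
|D\vt|\le C\beta_\eps\mathbf 1_{\delta/2\le\|h\|_*<\delta}.
\end{equation}
The following consequence of \eqref{Df} will be used many times:
\begin{equation}\label{lip}
\begin{gathered}
\text{if }|f|+\|aGJ\|_{L^2}\le C\text{ for all admissible }h,\\
\text{then }\vt f\text{ is }C\beta_\eps\text{-Lipschitz.}
\end{gathered}
\end{equation}

\subsection{Oscillation of the ground state}
The proof of Proposition \ref{prop:bmo} uses the next lemma. We allow $Q'$ to be a point $x$, in which case $r'=0$ and $h_{Q'}=h(x)$.

\begin{lemma}\label{lem:incr}
Let $Q'\subset Q$ have sides $r'\le r\le1$. Then $f=\vt(h_{Q'}-h_Q)$ is centered, and
\[
\|f\|_{L^4(\Omega)}+\|Df\|_{L^4(\Omega)}\le C\beta_\eps\Big(1+\ln_+\frac r{\max(r',\eps)}\Big)^{1/2}.
\]
More precisely, for $x\in Q'$,
\begin{equation}\label{Dincr}
\big\|Df-\vt\beta_\eps\,\rho_\eps*(K_x\mathbf 1_{\max(r'/4,\eps)<|y-x|\le r/4})\big\|_{L^4(\Omega)}\le C\beta_\eps .
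\end{equation}
\end{lemma}

\begin{proof}
By stationarity $\E[\vt h(x)]$ does not depend on $x$, so $\E f=0$. Averaging over translations and using \eqref{JN2} and \eqref{Dtheta}, we see that $(h_{Q'}-h_Q)D\vt$ is $O(\beta_\eps)$ in $L^4(\Omega)$.

Let $J$ be the derivative of $h_{Q'}-h_Q$. By Lemma \ref{lem:kernel} (iv), $aGJ$ equals $K_x\mathbf 1_{r'/4<|y-x|\le r/4}$ up to a term bounded in $L^2$. By Lemma \ref{lem:kernel} (iii), the part where $|y-x|\le\eps$ is $O(\eps^2)$ in $L^1$. Its convolution with $\rho_\eps$ is therefore bounded in $L^2$. This proves \eqref{Dincr}. We conclude by summing Lemma \ref{lem:kernel} (iii) over dyadic annuli and by using \eqref{poinc}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bmo}]
We may assume that $\eps$ is small. For a cube $Q$ of side at most one, the variable $\vt\,(|h-h_Q|)_Q$ is $C\beta_\eps$-Lipschitz. By Lemma \ref{lem:incr} its mean is at most $C\beta$. If $C\beta_0\le\delta/16$, concentration gives
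\[
\PP\big(\vt\,(|h-h_Q|)_Q>\delta/8\big)\le e^{-c/\beta_\eps^2}=\eps^{c/\beta^2}.
\]

Outside an event of probability $Ce^{-c/\eps}$ we have $|\xi|\le\eps^{-3}$, and then $|\Lambda|\le\|V\|_{L^\infty}\le C\eps^{-5}$. The Harnack inequality and the interior gradient estimate for $\Delta\ph=(\Lambda-V)\ph$, at scale $\eps^{5/2}$, give $|\nabla h|\le C\eps^{-5/2}$. Thus $\|h\|_*$ is approximated within $C\eps^{1/2}$ by the $O(\eps^{-15})$ cubes whose centers and sides lie on a grid of mesh $\eps^3$. It follows that
\begin{equation}\label{gap}
\PP\big(|\xi|\le\eps^{-3},\ \delta/4\le\|h\|_*\le\delta/2\big)\le C\eps^{c/\beta^2-15}.
\end{equation}

The same bound holds for $h(t\xi)$ with $t\in[0,1]$, since this only replaces $\beta$ by $t\beta$. Now $h(0\cdot\xi)=0$ and $\min(\|h\|_*,\delta)$ is $C\beta_\eps$-Lipschitz. So if $|\xi|\le\eps^{-3}$ and $\|h(\xi)\|_*\ge\delta/2$, there is $t\in\eps^4\mathbb Z\cap[0,1]$ with $\delta/4\le\|h(t\xi)\|_*\le\delta/2$. We sum \eqref{gap} over these $t$ and choose $\beta_0$ with $c/\beta_0^2\ge30$.
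\end{proof}

In the rest of the paper we fix $\beta<\beta_0$, and we may assume $\beta_0\le1$. In statements about convergence in probability we may assume that $\vt=1$. We also use freely that a sequence converges in probability if and only if every subsequence has a further subsequence converging almost surely to the same limit.

\section{Effective coefficients}\label{sec:eff}

This section is devoted to the following result. Set $\mathfrak m_k=Z^{-k(k-2)/2}$, so that $\mathfrak m_1=Z^{1/2}$, $\mathfrak m_2=1$ and $\mathfrak m_{p+2}=g$.

\begin{prop}\label{prop:eff}
For every $x$, $h(x)$ converges in law to a Gaussian with mean $\ln Z$ and variance $-\ln Z$. Moreover, the following hold in probability.
\begin{itemize}
\item[(i)] Weakly in $L^{100}$, we have $\ph^k\wto\mathfrak m_k$ for $k\in\{1,2,p+2\}$, and $aa^\tau\wto(1-\tau(1-Z^2))^{-2}$ for $\tau\in[0,1]$.
\item[(ii)] We have $\chi_j\to0$ uniformly and $q_j\wto Ze_j$ in $L^{100}$.
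\item[(iii)] We have $\|G-(-Z\Delta)^{-1}\|_{L^4\to L^\infty}\to0$.
\end{itemize}
\end{prop}

The limits are explicit, so it is enough to prove this along a subsequence of an arbitrary sequence $\eps\to0$.

\subsection{Spatial averages}
We say that lengths $r=r_\eps\le1$, or cubes with these sides, have \emph{level} $s\in[0,1]$ if $\ln(r/\eps)/|\ln\eps|\to s$. We write
\[
X_Q=h-h_Q,\qquad S_s=\vt X_{Q(0,\eps^{1-s})}(0).
\]
Lemma \ref{lem:incr} gives $\|S_s-S_{s'}\|_{L^2(\Omega)}\le C|s-s'|^{1/2}+C\beta_\eps$ and $\E|DS_s|^2\le C$. By \eqref{cov}, the map $\tau\mapsto S_s^\tau\in L^2(\Omega)$ is then continuous, uniformly in $s$ and $\eps$. By \eqref{JN2} and stationarity, $\E e^{N|S_s|}\le C$.

We can therefore fix a subsequence along which the law of $(S_s,S_s^\tau)$ converges for all $(s,\tau)\in[0,1]^2$. The limit $\mu_{s,\tau}$ is continuous in $(s,\tau)$, and $\mu_{0,\tau}$ is the Dirac mass at the origin. We define the continuous functions
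\[
\sigma^2(s)=\int x^2\,d\mu_{s,\tau}(x,x'),\qquad M(s,\tau)=\int e^{2x+2x'}d\mu_{s,\tau}(x,x').
\]

\begin{lemma}\label{lem:lln}
Let $Q$ have level $s$. Let $\Phi\in C^1(\R^2)$ satisfy $|\Phi|+|\nabla\Phi|\le Ce^{(p+2)(|x|+|x'|)}$. Then $(\Phi(X_Q,X_Q^\tau))_Q\to\int\Phi\,d\mu_{s,\tau}$ in probability.
\end{lemma}

\begin{proof}
Let $f$ be this mean. Its derivative with respect to $h$ is $(\partial_1\Phi-(\partial_1\Phi)_Q)\mathbf 1_Q/|Q|$, and similarly for $h^\tau$. By \eqref{JN} and Lemma \ref{lem:kernel} (ii), $\vt\vt^\tau f$ is $C\beta_\eps$-Lipschitz in $(\xi,\xi')$. Its variance thus tends to zero.

For $x\in Q$, the cubes $Q$ and $Q(x,\eps^{1-s})$ contain a common cube of level $s$. By Lemma \ref{lem:incr} and stationarity, the law of $(X_Q(x),X_Q^\tau(x))$ tends to $\mu_{s,\tau}$ for any choice of $x=x_\eps\in Q$. Since \eqref{JN2} gives uniform integrability, $\E[\vt\vt^\tau f]\to\int\Phi\,d\mu_{s,\tau}$.
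\end{proof}

\subsection{The conductivity}
In this subsection $o(1)$ denotes a quantity that tends to zero in probability.

\begin{lemma}\label{lem:cond}
If $Q$ has level $s$, then, uniformly over unit vectors $e$,
\[
\nu(e^{2X_Q},Q,e)\le e^{\sigma^2(s)}+o(1),\qquad\nu^*(e^{2X_Q},Q,e)\le e^{-\sigma^2(s)}+o(1).
\]
\end{lemma}

\begin{proof}
Let $A(s)$ and $A^*(s)$ be the smallest constants that can replace $e^{\sigma^2(s)}$ and $e^{-\sigma^2(s)}$ in the statement, for all families of cubes of level $s$. The zero test function shows that $\nu,\nu^*\le C$ for admissible $h$, and that $A(0),A^*(0)\le1$. For $s<s'$ put $l=s'-s$ and $d=\sigma^2(s')-\sigma^2(s)$. We shall prove that
\begin{equation}\label{step}
A(s')\le A(s)(1+d+Cl^{3/2}),\qquad A^*(s')\le A^*(s)(1-d+Cl^{3/2}).
\end{equation}
The lemma follows by iterating over a partition of $[0,s]$ whose mesh tends to zero.

Let $Q$ have level $s'$. Split it into equal cubes $Q'$ of level $s$ and side $r'$. Let $b$ be the function equal to $h_{Q'}-h_Q$ on each $Q'$, so that $X_Q=b+X_{Q'}$ on $Q'$. We extend $b$ periodically from $Q$, and $\Pi$ refers to this periodicity. We rescale $Q$ to the unit cube when speaking of weak convergence.

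\smallskip\noindent
\textbf{Step 1: properties of $b$.} By Jensen's inequality $(e^{N|b|})_Q\le C$. We claim that
\begin{gather}
(b^2)_Q=d+o(1),\qquad\|b\|_{4,Q}\le Cl^{1/2}+o(1),\qquad(|\Pi(be)|^2)_Q=\tfrac d4+o(1),\label{b1}\\
b\wto0\ \text{in probability},\qquad\sup_{|z|\le2r'}\|b(\cdot+z)-b\|_{2,Q}=o(1).\label{b2}
\end{gather}
The quantity $(b^2)_Q$ is $(X_Q^2)_Q$ minus the average of the numbers $(X_{Q'}^2)_{Q'}$. These are bounded and identically distributed, so the first claim follows from Lemma \ref{lem:lln}.

The functionals $(b^4)_Q$ and $B_{jk}=(\Pi(be_j)\cdot\Pi(be_k))_Q$ satisfy \eqref{lip}, by Lemma \ref{lem:kernel} (ii). So each of them differs by $o(1)$ from the expectation of its product with $\vt$. For $(b^4)_Q$, this expectation is at most $Cl^2+o(1)$ by Lemma \ref{lem:incr}. The matrix $\E[\vt B]$ commutes with the symmetries of the cube, hence is scalar, and $\operatorname{tr}B=(b^2)_Q$. This proves \eqref{b1}.

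The mean of $b$ on a subcube $Q''$ of fixed relative size is $h_{Q''}-h_Q+o(1)$, which is $o(1)$ by Lemma \ref{lem:incr}. Hence $b\wto0$. The supremum in \eqref{b2} is bounded by a finite sum of the same norms with $z\in r'\mathbb Z^4$ and $|z|\le Cr'$. Outside a boundary layer of vanishing relative volume, $b(\cdot+z)-b$ is a difference of means of $h$ on two nearby cubes of side $r'$. Lemma \ref{lem:incr} completes the proof of \eqref{b2}.

\smallskip\noindent
\textbf{Step 2: test fields for $e^{2b}$.} Define
\[
E=e-2\Pi(be),\qquad E^*=e+2(be-\Pi(be)).
\]
We expand to second order in $b$, using $b_Q=0$ and the fact that $\Pi$ is an orthogonal projection. By H\"older's inequality the remainder is $O(\|b\|_{4,Q}^3)$. From \eqref{b1} we get
\begin{equation}\label{second}
\begin{split}
(e^{2b}|E|^2)_Q&=1+2d-4\cdot\tfrac d4+O(l^{3/2})+o(1),\\
(e^{-2b}|E^*|^2)_Q&=1+2d-4\cdot\tfrac{3d}4+O(l^{3/2})+o(1).
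\end{split}
\end{equation}

We have $E=e+\nabla w$ and $E^*_j=e_j+\partial_k\Psi_{jk}$, where, in this formula and the next, $e_j$ are the components of $e$, and
\[
w=-2\Delta^{-1}(e\cdot\nabla b),\qquad\Psi_{jk}=2\Delta^{-1}(e_j\partial_kb-e_k\partial_jb).
\]
Since $b\wto0$, both $w$ and $\Psi$ tend to zero in $L^4$ on the rescaled cube. Let $\theta$ be a fixed smooth cutoff with compact support in this cube. Set $\tilde E=e+\nabla(\theta w)$ and $\tilde E^*=e+\dv(\theta\Psi)$. The second field is divergence free because $\Psi$ is antisymmetric.

Let $\hat E$ be equal to $E_{Q'}$ on each $Q'$. As $\Pi$ commutes with translations, \eqref{b2} and interpolation give $\|E-\hat E\|_{4,Q}=o(1)$. Hence
\begin{equation}\label{cut}
\|\tilde E-\hat E\|_{4,Q}\le C\|1-\theta\|_{8,Q}+o(1),
\end{equation}
and the same holds for $E^*$.

\smallskip\noindent
\textbf{Step 3: gluing.} On each $Q'$, add to $\tilde E$ the gradient of an almost minimizer for $\nu(e^{2X_{Q'}},Q',E_{Q'})$. After mollification this is a competitor on $Q$. Therefore
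\[
\nu(e^{2X_Q},Q,e)^{1/2}\le\Big(\sum_{Q'}\frac{|Q'|}{|Q|}e^{2b_{Q'}}\nu(e^{2X_{Q'}},Q',E_{Q'})\Big)^{1/2}+C\|\tilde E-\hat E\|_{4,Q}.
\]
Let $A>A(s)$. By stationarity and Markov's inequality, the proportion of cubes $Q'$ with $\sup_{|e'|=1}\nu(e^{2X_{Q'}},Q',e')>A$ is $o(1)$. Their contribution is $o(1)$, because $e^{2b}|E|^2$ is bounded in $\|\cdot\|_{2,Q}$. By Jensen's inequality the other cubes contribute at most $A(e^{2b}|E|^2)_Q$. We use \eqref{second} and \eqref{cut}, and let $\theta\to1$ and $A\to A(s)$. This gives the first inequality in \eqref{step}. The second one is obtained in the same way, by adding to $\tilde E^*$ almost minimizers for $\nu^*$.
\end{proof}

\subsection{The Green function at intermediate scales}

\begin{lemma}\label{lem:annulus}
Let $r$ have level $s\in(0,1)$, and let $\mathcal A=\{r<|y|\le2r\}$. For $\tau\in[0,1]$ and $z\in\R^4$ we have, in probability,
\[
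\int_{\mathcal A}K_0K_0^\tau\to\frac{\ln2}{8\pi^2}M(s,\tau)e^{-2\sigma^2(s)},\qquad\int_{\mathcal A}|K_0(\cdot+\eps z)-K_0|^2\to0 .
\]
\end{lemma}

\begin{proof}
Let $Q=Q(0,r)$ and $A=e^{\sigma^2(s)}$. Set
\[
\hat a(y)=e^{2X_Q(ry)},\qquad\hat G(y)=r^2e^{2h_Q}G(0,ry),
\]
so that $K_0(ry)=r^{-2}\hat a\hat G(y)$. For each fixed cube $Q_1$, the cube $rQ_1$ has level $s$, and $h_{rQ_1}-h_Q\to0$ in probability by Lemma \ref{lem:incr}. By Lemmas \ref{lem:lln} and \ref{lem:cond} we may pass to a subsequence along which, almost surely, $\hat a$ and $\hat a^\tau$ satisfy \eqref{match} and $\hat a\hat a^\tau\wto M(s,\tau)$ in $L^2_{\rm loc}$.

On any fixed ball, for small $\eps$,
\[
-\dv(\hat a\nabla\hat G)=\delta_0-r^4e^{2h_Q}\hat a,
\]
where $\delta_0$ is the Dirac mass. The last term tends to zero in $L^2_{\rm loc}$, since $r\to0$. By Lemma \ref{lem:green}, $\hat G$ is equicontinuous on compact subsets of $\R^4\setminus\{0\}$, and $|\hat G|\le C(|y|^{-2-\kappa}+|y|^{-2+\kappa})$. Caccioppoli's inequality bounds $\int\hat a|\nabla\hat G|^2$ on these sets.

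By Lemma \ref{lem:divcurl}, every limit of $\hat G$ is harmonic away from the origin. The pointwise bound forces it to be a multiple of $|y|^{-2}$. Testing the equation with a function equal to one near the origin identifies the multiple, and we find $\hat G\to(4\pi^2A|y|^2)^{-1}$. The same holds for $\hat G^\tau$. Thus
\[
\int_{\mathcal A}K_0K_0^\tau=\int_{1<|y|\le2}\hat a\hat a^\tau\hat G\hat G^\tau\longrightarrow\frac{M(s,\tau)}{16\pi^4A^2}\,2\pi^2\ln2 .
\]

For the second claim, note that $\eps/r\to0$. Lemma \ref{lem:incr} gives
\begin{equation}\label{micro}
\sup_y\|\vt(h(y+\eps z)-h(y))\|_{L^4(\Omega)}\to0 .
\end{equation}
With \eqref{JN}, this shows that $\hat a(\cdot+\eps z/r)-\hat a\to0$ in $L^2_{\rm loc}$ in probability. Since $\hat G$ converges uniformly near the annulus, the claim follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:eff}}
We first determine $\mu_{s,\tau}$. By \eqref{Dincr}, $DS_s=\vt\beta_\eps\,\rho_\eps*K+o(1)$ in $L^2(\Omega)$, where $K$ is the restriction of $K_0$ to $\{\eps<|y|\le\eps^{1-s}/4\}$. This set consists of $s|\ln\eps|/\ln2+O(1)$ dyadic annuli. On each of them the integrals of Lemma \ref{lem:annulus} are bounded for admissible weights. We write the sum over the annuli as an integral over their level and use dominated convergence.

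The second limit in Lemma \ref{lem:annulus} gives $\vt\beta_\eps\|K(\cdot+\eps z)-K\|_{L^2}\to0$ boundedly in probability, for each $z$. Here the finitely many annuli near the two ends contribute $O(\beta_\eps)$. Integrating against $|\rho(z)|$, we may replace $\rho_\eps*K$ by $K$. The first limit then gives, in $L^1(\Omega)$,
\[
\big(DS_s(\xi),DS_s(\xi^\tau)\big)\longrightarrow\gamma(s,\tau):=\frac{\beta^2}{8\pi^2}\int_0^sM(s',\tau)e^{-2\sigma^2(s')}ds' .
\]

We apply Lemma \ref{lem:stein} to $\lambda S_s+\lambda'S_s^\tau$, as a function of $(\xi,\xi')$, for real $\lambda,\lambda'$. By the chain rule, the scalar product of its gradients at two copies of correlation $u$ converges to
\[
(\lambda^2+\lambda'^2)\gamma(s,u)+2\lambda\lambda'\tau\gamma(s,\tau u).
\]
Hence $\mu_{s,\tau}$ is a centered Gaussian law with covariance $\Gamma(s,\tau)=\int_0^\tau\gamma(s,u)du$ and variance $\sigma^2(s)=\Gamma(s,1)$. In particular $M=e^{4\sigma^2+4\Gamma}$, and we obtain the closed equation
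\begin{equation}\label{flow}
\Gamma(s,\tau)=\frac{\beta^2}{8\pi^2}\int_0^s\int_0^\tau e^{2\Gamma(s',1)+4\Gamma(s',u)}du\,ds' .
\end{equation}
By Gronwall's inequality it has at most one bounded solution. Let $R(s)=(1-\beta^2s/2\pi^2)^{1/2}$, so that $R'=-\beta^2/(4\pi^2R)$. The function
\[
\Gamma(s,\tau)=-\tfrac12\ln\big(1-\tau(1-R(s))\big)
\]
solves \eqref{flow}, because $e^{2\Gamma(s,1)}=1/R$ and $\int_0^\tau e^{4\Gamma}du=\tau/(1-\tau(1-R))$. We conclude that $\sigma^2:=\sigma^2(1)=-\ln Z$.

Fixed cubes have level one. Lemma \ref{lem:lln} on $\T^4$ and the identity $\int e^{2h}=1$ give $\bar h\to-\sigma^2$. This proves the claim on $h(x)$. By Lemma \ref{lem:incr}, $h_Q\to-\sigma^2$ for every fixed cube of side at most one. Lemma \ref{lem:lln} now gives
\[
(\ph^k)_Q\to e^{k^2\sigma^2/2-k\sigma^2}=\mathfrak m_k,\qquad(aa^\tau)_Q\to e^{4\Gamma(1,\tau)},
\]
which is (i). By Lemma \ref{lem:cond}, along a subsequence the weights $a$ almost surely satisfy \eqref{match} with $A=e^{-2\sigma^2}e^{\sigma^2}=Z$.

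By \eqref{corrbd}, the functions $\chi_j$ are precompact in $L^\infty$. Lemma \ref{lem:divcurl}, applied to $x_j+\chi_j$, shows that any limit is harmonic, hence zero, and that $q_j\wto Ze_j$. This is (ii).

Finally, let $J_\eps\wto J$ in $L^4$. By Lemma \ref{lem:kernel} (i), $GJ_\eps$ is precompact in $L^\infty$, and $\int a|\nabla GJ_\eps|^2=\int J_\eps GJ_\eps$ is bounded. By Lemma \ref{lem:divcurl} and $a\wto1$, the only possible limit is $(-Z\Delta)^{-1}J$. Since $(-Z\Delta)^{-1}$ is compact from $L^4$ to $L^\infty$, this proves (iii). \qed

\section{Fluctuations of the coefficients}\label{sec:fluct}

Write $\langle f\rangle=\E[\vt f]/\E\vt$. By stationarity and symmetry, $\langle a\rangle=1$, $\langle\nabla\chi_j\rangle=0$, $\langle h-\bar h\rangle=0$, and there are constants with
\[
\langle\ph\rangle=m_\eps,\qquad\langle\ph^{p+2}\rangle=g_\eps,\qquad\langle q_j\rangle=Z_\eps e_j .
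\]
These are the constants of Theorem \ref{thm2}. By Proposition \ref{prop:eff} and bounded convergence they tend to $Z^{1/2}$, $g$ and $Z$. We set
\[
\omega_\eps=\frac{\Lambda-c_\eps}{\beta_\eps},\qquad Y_\eps=\frac{h-\bar h}{\beta_\eps},\qquad\cN_\eps=\frac1{\beta_\eps}\sum_\Theta\|\Theta-\langle\Theta\rangle\|_{W^{-1/2,16}},
\]
where $\Theta$ runs over $h-\bar h$, $\ph$, $a$, $\ph^{p+2}$, $\nabla\chi_j$ and $q_j$. The Sobolev embedding gives
\begin{equation}\label{chismall}
\|\chi_j\|_{C^{1/4}}\le C\beta_\eps\cN_\eps .
\end{equation}

\begin{prop}\label{prop:fluct}
The variables $\cN_\eps$ are bounded in probability. Let $\eta$ and $Y$ be as in Theorem \ref{thm2}, and set $\omega=Z^{-1}(\eta,1)$ and $\Xi_j=2(-\Delta)^{-1}\partial_jY$. Then, for $k\in\{1,2,p+2\}$, we have jointly in law
\begin{equation}\label{limits}
\begin{gathered}
\omega_\eps\to\omega,\qquad\beta_\eps^{-1}(\ph^k-\langle\ph^k\rangle)\to k\mathfrak m_kY,\\
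\beta_\eps^{-1}\chi_j\to\Xi_j,\qquad\beta_\eps^{-1}(q_j-Z_\eps e_j)\to Z(2Ye_j+\nabla\Xi_j).
\end{gathered}
\end{equation}
The correctors converge in $C(\T^4)$ and the other fields in $H^{-1}$.
\end{prop}

\begin{proof}
We begin with the derivatives of the correctors. We have $\dot q_j=2\dot hq_j+a\nabla\dot\chi_j$ and $\dv\dot q_j=0$. Hence, if $f$ is a vector field and $\dv(a\nabla z)=-\dv f$,
\begin{equation}\label{adjoint}
\int f\cdot\nabla\dot\chi_j=-\int a\nabla z\cdot\nabla\dot\chi_j=2\int\dot h\,\nabla z\cdot q_j .
\end{equation}

\smallskip\noindent
\textbf{Step 1: bounds.} Let $\|f\|_{L^{9/8}}\le1$. For admissible $h$, each functional $\int f\cdot\Theta$ is bounded. For $\Theta=h-\bar h$, $\ph^k$, $\nabla\chi_j$ and $q_j$, its derivative is respectively
\[
f-\int f,\qquad kf\ph^k,\qquad2\nabla z\cdot q_j,\qquad2(f+\nabla z')\cdot q_j,
\]
where $\dv(a\nabla z')=-\dv(af)$. By Lemma \ref{lem:CZ} and \eqref{corrbd}, these are bounded in $L^{10/9}$, since $\frac89+\frac1{100}<\frac9{10}$. Lemma \ref{lem:kernel} (i), \eqref{lip} and \eqref{poinc} give
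\[
\Big\|\vt\int f\cdot(\Theta-\langle\Theta\rangle)\Big\|_{L^{16}(\Omega)}\le C\beta_\eps .
\]
The kernel of $(1-\Delta)^{-1/4}$ is $O(|x|^{-7/2})$ and so belongs to $L^{9/8}$. Taking its translates for $f$ and integrating over $\T^4$, we get $\|\vt\cN_\eps\|_{L^{16}(\Omega)}\le C$. In particular the fields in \eqref{limits} are tight in the stated spaces.

\smallskip\noindent
\textbf{Step 2: reduction to $Y_\eps$.} Let $\Phi$ be a functional such that $\Phi$ and $\|J\|_{L^4}$ are bounded for admissible $h$, where $J$ is its derivative. Assume that $J$ converges weakly in probability to a constant. Then $\|GJ\|_{L^\infty}\to0$ by Proposition \ref{prop:eff} (iii). Using \eqref{poinc}, \eqref{Df}, \eqref{Dtheta} and Proposition \ref{prop:bmo}, we get
\begin{equation}\label{negl}
\beta_\eps^{-1}\vt(\Phi-\langle\Phi\rangle)\to0\quad\text{in }L^2(\Omega).
\end{equation}

Let $f$ be smooth. The functional $\int f(\ph^k-k\mathfrak m_k(h-\bar h))$ has derivative $kf(\ph^k-\mathfrak m_k)+k\mathfrak m_k\int f$. So \eqref{negl} applies to it. Next, for a smooth vector field $f$, consider
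\[
\Phi=\int f\cdot\big(q_j-Z\nabla\chi_j-2Z(h-\bar h)e_j\big).
\]
By \eqref{adjoint} its derivative is $2(f+\nabla z)\cdot q_j-2Z(f_j-\int f_j)$, where now $\dv(a\nabla z)=-\dv((a-Z)f)$ and $\int z=0$. By Lemma \ref{lem:CZ}, $z$ is bounded in $W^{1,N/2}$. The function $\tilde z=z-\chi_kf_k$ satisfies
\[
-\dv(a\nabla\tilde z)=(q_k-Ze_k)\cdot\nabla f_k+\dv(a\chi_k\nabla f_k).
\]
We test this equation with $\tilde z$, which is precompact in $L^\infty$. Proposition \ref{prop:eff} (ii) gives $\int a|\nabla\tilde z|^2\to0$, and therefore $z\to0$ uniformly. Thus $\nabla z\cdot q_j=\dv(zq_j)\wto0$, and \eqref{negl} applies to $\Phi$.

We have shown that, in probability and in the sense of distributions,
\begin{gather*}
\beta_\eps^{-1}(\ph^k-\langle\ph^k\rangle)-k\mathfrak m_kY_\eps\to0,\\
\beta_\eps^{-1}(q_j-Z_\eps e_j-Z\nabla\chi_j)-2ZY_\eps e_j\to0 .
\end{gather*}
The divergence of the second relation gives $\beta_\eps^{-1}\chi_j-2(-\Delta)^{-1}\partial_jY_\eps\to0$. It remains to show that $\eta_\eps=Z\omega_\eps-Z^2\vt\Delta Y_\eps$ converges in law to a white noise.

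\smallskip\noindent
\textbf{Step 3: the Gaussian limit.} Let $f$ be real and smooth. The variable $S=(\eta_\eps,f)$ is centered, and by \eqref{Df} and \eqref{Dtheta},
\[
DS=Z\rho_\eps*\Big(a\int f+\vt aG(-Z\Delta f)\Big)+O(\mathbf 1_{\|h\|_*\ge\delta/2}).
\]
We always have $\|\rho_\eps*a\|_{L^2}\le C\eps^{-2}$. By Proposition \ref{prop:bmo}, the event $\|h\|_*\ge\delta/2$ therefore contributes $o(1)$ in $L^2(\Omega)$. Proposition \ref{prop:eff} (iii) and \eqref{micro} now give $DS-Z\vt af\to0$ in $L^2(\Omega;L^2)$. By Proposition \ref{prop:eff} (i) and Lemma \ref{lem:stein}, $S$ converges to a centered Gaussian of variance
\[
Z^2\|f\|_{L^2}^2\int_0^1\frac{d\tau}{(1-\tau(1-Z^2))^2}=\|f\|_{L^2}^2 .
\]
Since $S$ is linear in $f$, this identifies the limit.
\end{proof}

\section{Modified energy}\label{sec:energy}

In this section the noise is fixed and $h$ is admissible. If $u_\eps$ solves \eqref{NLSe}, then
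\begin{equation}\label{gauge}
v=e^{i(\Lambda-c_\eps)t}\ph^{-1}u_\eps
\end{equation}
solves
\begin{equation}\label{NLSv}
ia\,\partial_tv=\dv(a\nabla v)-\ph^{p+2}F(v).
\end{equation}
The noise has disappeared, except through the weights. With $P(v)=|v|^{p+2}/(p+2)$, we have
\[
\mathcal E_\eps(u_\eps)=H(v):=\frac12\int a|\nabla v|^2+\int\ph^{p+2}P(v),
\]
and \eqref{NLSv} reads $ia\partial_tv=-H'(v)$. Let $\|w\|_a^2=\int a(|w|^2+|\nabla w|^2)$, and let $\|\cdot\|_{a,*}$ be the dual norm for the pairing $(\cdot,\cdot)$. By \eqref{JN2},
\begin{equation}\label{emb}
\|w\|_{L^3}+\|w\|_{W^{1,7/4}}\le C\|w\|_a .
\end{equation}

Fix $v_0$ and $T<T^*$. From now on the constants may depend on them. By stability of \eqref{eff} in $H^k$, $k>2$, the solution $\psi_\eps$ exists on $[0,T]$ for small $\eps$ and converges to $\psi$ in $C^\infty([0,T]\times\T^4)$. We compare $v$ with
\[
U=\psi_\eps+\chi_j\partial_j\psi_\eps .
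\]
Set $w=v-U$ and define
\begin{equation}\label{defM}
\cM(t)=\frac12\int a|w|^2+H(v)-H(U)-(H'(U),w).
\end{equation}
The quantity $P(v)-P(U)-\operatorname{Re}(F(U)\overline w)$ is comparable to $|U|^p|w|^2+|w|^{p+2}$. By \eqref{corrbd} we have $|U|+|\partial_tU|\le C$, and by \eqref{emb} we have $\int\ph^{p+2}|w|^2\le C\|w\|_a^2$. Hence
\begin{equation}\label{coerc}
c\cM\le\|w\|_a^2+\|\ph w\|_{L^{p+2}}^{p+2}\le C\cM .
\end{equation}

\begin{prop}\label{prop:energy}
We have $\sup_{[0,T]}\cM\le C\big(\cM(0)+\beta_\eps^2\cN_\eps^2\big)$.
\end{prop}

\begin{proof}
We first estimate the residual $\mathcal R=ia\partial_tU+H'(U)$. We have
\begin{equation}\label{fluxU}
a\nabla U=q_j\partial_j\psi_\eps+a\chi_j\nabla\partial_j\psi_\eps .
\end{equation}
Using $\dv q_j=0$ and the equation for $\psi_\eps$, we find
\begin{align*}
\mathcal R&=i(a-1)\partial_t\psi_\eps-(q_j-Z_\eps e_j)\cdot\nabla\partial_j\psi_\eps+(\ph^{p+2}-g_\eps)F(\psi_\eps)\\
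&\quad+ia\chi_j\partial_j\partial_t\psi_\eps+\ph^{p+2}(F(U)-F(\psi_\eps))-\dv(a\chi_j\nabla\partial_j\psi_\eps).
\end{align*}
The first line is $O(\beta_\eps\cN_\eps)$ in $W^{-1/2,16}$, which embeds in the dual of $W^{1,7/4}$. The second line is $O(\|\chi\|_{L^\infty})$ in the norm $\|\cdot\|_{a,*}$. The random coefficients do not depend on time, so the same holds for $\partial_t\mathcal R$. By \eqref{chismall} and \eqref{emb},
\begin{equation}\label{res}
\|\mathcal R\|_{a,*}+\|\partial_t\mathcal R\|_{a,*}\le C\beta_\eps\cN_\eps .
\end{equation}

Since $U$ is smooth, we may use \eqref{NLSv} to compute
\[
\frac d{dt}\big(H(U)+(H'(U),w)\big)=(H''(U)\partial_tU,w)+(H'(U),\partial_tv).
\]
We insert $H'(U)=-ia\partial_tU+\mathcal R$ and note that $(\partial_tU,H'(U))=(\partial_tU,\mathcal R)$. This gives
\[
(H'(U),\partial_tv)=-\big(\partial_tU,H'(v)-H'(U)\big)+(\mathcal R,\partial_tw).
\]
The terms that contain $\dv a\nabla$ cancel. Using $H(v(t))\le H(v(0))$, we obtain
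\begin{align*}
\big[H(v)-H(U)-(H'(U),w)\big]_0^t&\le\int_0^t\big(\partial_tU,\ph^{p+2}(F(v)-F(U)-F'(U)w)\big)\\
&\quad-\big[(\mathcal R,w)\big]_0^t+\int_0^t(\partial_t\mathcal R,w).
\end{align*}
Next, $w$ is bounded in $H^1\cap L^{p+2}$ and $\partial_tw$ is bounded in the dual space. So the chain rule applies and gives
\[
\frac12\frac d{dt}\int a|w|^2=\big(i\ph^{p+2}(F(v)-F(U))+i\mathcal R,w\big).
\]
We have the pointwise bound
\begin{equation}\label{taylor}
|F(v)-F(U)-F'(U)w|+|F(v)-F(U)|\,|w|\le C(|w|^2+|w|^{p+2}).
\end{equation}
Adding the two estimates and using \eqref{coerc} and \eqref{res}, we arrive at
\[
\cM(t)\le C\cM(0)+C\beta_\eps^2\cN_\eps^2+\frac12\cM(t)+C\int_0^t\cM .
\]
Gronwall's inequality concludes the proof.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm1}}
All limits in this subsection are in probability. We first show that $\cM(0)\to0$. All functions are evaluated at $t=0$. By the assumption on the data and \eqref{chismall}, $\|\ph w\|_{L^2}\to0$. By Proposition \ref{prop:eff} and \eqref{res},
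\[
\int a|\nabla U|^2=\big(-ia\partial_tU-\ph^{p+2}F(U)+\mathcal R,U\big)\to(-i\partial_t\psi-gF(\psi),\psi)=Z\int|\nabla v_0|^2 .
\]
Consequently
\begin{equation}\label{HU}
H(U(0))\to\mathcal E(v_0).
\end{equation}

Assume (a). Then $H(v)-H(U)\to0$, and $\|w\|_a$ is bounded in probability. Hence $(H'(U),w)=(-ia\partial_tU+\mathcal R,w)\to0$, and \eqref{defM} gives $\cM(0)\to0$.

Assume (b). By Proposition \ref{prop:fluct}, $\Lambda-c_\eps\to0$. So $f=(\Lambda-\Delta-\beta_\eps\xi_\eps)u_\eps(0)$ is bounded in probability in $L^2$, and $-\dv(a\nabla v)=\ph f$. Therefore
\[
\int a|\nabla w|^2=\big(\ph f+ia\partial_tU+\ph^{p+2}F(U)-\mathcal R,w\big)\le o(1)(1+\|w\|_a),
\]
which gives $\|w\|_a\to0$. Moreover $v=G(\ph f)+\int av$. Since $|G(x,y)|\le C|x-y|^{-2-\kappa}$, Young's inequality shows that $v$ is bounded in probability in $L^{N/2}$. By interpolation $\|\ph w\|_{L^{p+2}}\to0$. Now \eqref{coerc} gives $\cM(0)\to0$.

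In both cases, Propositions \ref{prop:fluct} and \ref{prop:energy} yield $\sup_{[0,T]}\|\ph(v-U)\|_{L^{p+2}}\to0$. Since $U\to\psi$ uniformly and $\Lambda-c_\eps\to0$, this is \eqref{conv}. The remaining statements follow from \eqref{conv}, Proposition \ref{prop:eff} and the compact embedding of $L^2$ in $H^{-1}$. \qed

\subsection{Proof of Theorem \ref{thm2}}
Here $v(0)=U(0)$. So (a) holds by \eqref{HU}, and $\cM(0)=0$.

Take any sequence $\eps\to0$. After passing to a subsequence, Skorokhod's representation theorem allows us to assume the following almost surely: $h$ is eventually admissible, $\cN_\eps$ is bounded, and the limits \eqref{limits} hold. The noise and the solution are realized on the new probability space through their conditional laws. In particular $\ph^k\wto\mathfrak m_k$ and $q_j\wto Ze_j$ in $L^{100}$. We argue for a fixed realization.

\smallskip\noindent
\textbf{Step 1: compactness.} By Proposition \ref{prop:energy}, $\cM=O(\beta_\eps^2)$ on $[0,T]$. Set
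\[
y_\eps=\beta_\eps^{-1}(v-\psi_\eps)=\beta_\eps^{-1}\chi_j\partial_j\psi_\eps+\beta_\eps^{-1}w .
\]
By \eqref{chismall} and \eqref{emb}, the functions $y_\eps(t)$, $t\in[0,T]$, lie in a fixed compact subset of $L^2$. Also $y_\eps(0)\to\Xi\cdot\nabla v_0$. From \eqref{coerc}, \eqref{fluxU}, and \eqref{taylor} with $\psi_\eps$ in place of $U$, we get, uniformly in time,
\begin{equation}\label{remainders}
\begin{split}
\|a\nabla v-q_j\partial_j\psi_\eps\|_{L^1}&=O(\beta_\eps),\\
\big\|\ph^{p+2}\big(F(v)-F(\psi_\eps)-\beta_\eps F'(\psi_\eps)y_\eps\big)\big\|_{L^1}&=O(\beta_\eps^2).
\end{split}
\end{equation}

\smallskip\noindent
\textbf{Step 2: the limiting equation.} Let $f$ be real and smooth. We test \eqref{NLSv} with $f_\eps=f+\chi_j\partial_jf$. Since $a\nabla f_\eps=q_j\partial_jf+a\chi_j\nabla\partial_jf$ and $\dv q_j=0$,
\begin{equation}\label{tested}
i\frac d{dt}\int avf_\eps=\int v\,q_j\cdot\nabla\partial_jf-\int\chi_j\,a\nabla v\cdot\nabla\partial_jf-\int\ph^{p+2}F(v)f_\eps .
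\end{equation}
We expand the four integrals by means of \eqref{limits} and Step 1. Integrals that involve $Y$ or $\nabla\Xi_j$ denote pairings of a distribution with a smooth function. Up to errors $o(\beta_\eps)$, uniformly in time,
\begin{align*}
\int avf_\eps&=\int\psi_\eps f+\beta_\eps\int\big(y_\eps f+2Y\psi f+\psi\,\Xi\cdot\nabla f\big),\\
\int v\,q_j\cdot\nabla\partial_jf&=Z_\eps\int\psi_\eps\Delta f+\beta_\eps Z\int\big((y_\eps+2Y\psi)\Delta f+\psi\nabla\Xi_j\cdot\nabla\partial_jf\big),\\
\int\chi_j\,a\nabla v\cdot\nabla\partial_jf&=\beta_\eps Z\int\Xi_j\nabla\psi\cdot\nabla\partial_jf,\\
\int\ph^{p+2}F(v)f_\eps&=g_\eps\int F(\psi_\eps)f+\beta_\eps g\int fF'(\psi)y_\eps\\
&\quad+\beta_\eps g\int F(\psi)\big((p+2)Yf+\Xi\cdot\nabla f\big).
\end{align*}
The leading terms cancel in \eqref{tested}, by the equation for $\psi_\eps$. We integrate in time and divide by $\beta_\eps$. It follows that $\int y_\eps f$ is uniformly Lipschitz in time, up to $o(1)$. With Step 1, this shows that $y_\eps$ is precompact in $C([0,T];L^2)$. Let $y$ be a limit point.

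We move the terms that contain $\Xi$ to the right-hand side and use \eqref{eff} for $i\partial_t\psi$. The two terms with $F(\psi)$ cancel. Since $-\Delta\Xi_j=2\partial_jY$, the others add up to
\begin{multline*}
Z\int\big(\psi\nabla\Xi_j\cdot\nabla\partial_jf-\Xi_j\nabla\psi\cdot\nabla\partial_jf-\Xi_j\Delta\psi\,\partial_jf\big)\\
=Z\int\nabla\Xi_j\cdot\nabla(\psi\,\partial_jf)=-2Z\int Y\dv(\psi\nabla f).
\end{multline*}
Therefore
\begin{equation}\label{eqy}
i\partial_t(y+2Y\psi)=Z\Delta y+2Z\dv(Y\nabla\psi)-gF'(\psi)y-(p+2)gYF(\psi).
\end{equation}

\smallskip\noindent
\textbf{Step 3: return to $u_\eps$.} By \eqref{gauge}, $u_\eps=e^{-i\beta_\eps\omega_\eps t}\ph v$. Hence
\[
\frac{u_\eps-m_\eps\psi_\eps}{\beta_\eps}=\frac{\ph-m_\eps}{\beta_\eps}\psi_\eps+\ph y_\eps+\frac{e^{-i\beta_\eps\omega_\eps t}-1}{\beta_\eps}\ph v .
\]
The last two terms are bounded in $L^{7/4}$, which embeds compactly in $H^{-1}$. So, along the subsequence where $y_\eps\to y$, the right-hand side converges in $C([0,T];H^{-1})$ to $Z^{1/2}\zeta$, with
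\[
\zeta=Y\psi+y-i\omega t\psi .
\]
We have $F'(\psi)\psi=(p+1)F(\psi)$ and $F'(\psi)(i\psi)=iF(\psi)$. With \eqref{eff} and \eqref{eqy}, this gives
\[
i\partial_t\zeta=Z\Delta\zeta-gF'(\psi)\zeta+(\omega-Z\Delta Y)\psi,\qquad\zeta(0)=Yv_0+\Xi\cdot\nabla v_0 .
\]
Since $\omega-Z\Delta Y=Z^{-1}\eta$, this is \eqref{lin}. The coefficient $F'(\psi)$ is smooth, so \eqref{lin} has at most one solution in $C([0,T];H^{-1})$, by Duhamel's formula and Gronwall's inequality. The limit thus does not depend on the subsequences, and the theorem is proved. \qed

\end{document}
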